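# When is Equational Metalogic complete?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Hur proved that their Equational Metalogic (EML) is sound, and that validity can be tested in free algebras when these exist. We prove a general completeness theorem for derivability in EML, with no assumption on the rank of the monad or on the existence of free algebras. Over Grothendieck toposes and Grothendieck abelian categories we determine exactly which arities give completeness. In particular, EML is complete for all systems over a Grothendieck topos, with its cartesian structure, if and only if the internal axiom of choice holds. We show that EML is incomplete for some of Fiore and Hur's inductive systems. Finally, we give an extension of EML that is complete for all their finitary systems, and for all accessible systems over a locally presentable base.

## 1. Introduction

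A *monadic equational system* (MES) 𝕊 = (𝒞, T, Ax) consists of a strong monad T on a symmetric monoidal closed category 𝒞 and a set Ax of equations u ≡ v : C → TA. Here A is the *arity* and C the *coarity*. An equation is *valid* if it holds in every 𝕊-algebra, that is, in every Eilenberg–Moore algebra satisfying Ax. We say EML is *complete for* 𝕊 if it derives every valid equation.

We use the following terminology from [FH11].

- An object A is *compact* if [A,−] preserves colimits of ω-chains, and *projective* if [A,−] preserves epimorphisms.
- A MES is *finitary* if 𝒞 is cocomplete, T preserves colimits of ω-chains, and the axioms have compact arities.
- It is *inductive* if, in addition, T preserves epimorphisms and the axioms have projective arities.

### Previous results

Fiore and Hur [FH11] prove that EML is sound. Their *internal completeness theorem* says that, if 𝕊 admits free algebras T_𝕊A, the following are equivalent for u ≡ v : C → TA:

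1. the equation is valid;
2. it holds in T_𝕊A;
3. the quotient map TA → T_𝕊A identifies u and v.

Derivability is not among these conditions. They obtain completeness for algebraic and nominal theories by analysing each case separately. Fiore [F13] extends soundness and internal completeness to biclosed monoidal actions. To my knowledge, these are the strongest general results about EML.

Completeness is known for other abstract calculi, due to Roşu [R01], Adámek–Hébert–Sousa [AHS07] and Milius–Urbat [MU19]. Their judgements are morphisms in a category of algebras, typically quotient maps, and their rules operate on these morphisms. They do not determine whether rules operating on pairs of terms suffice.

### New results

Call an equivalence relation R on X *closed* if R → X×X is a strong monomorphism. A functor F *preserves quotients* if, for every regular epimorphism q with kernel pair (r₀,r₁), the map Fq is a coequalizer of Fr₀ and Fr₁. Consider three conditions on a MES.

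- **(E)** Every closed equivalence relation in 𝒞 is a kernel pair.
- **(Q)** T preserves quotients, or is the free monad on a functor that does.
- **(P)** For every arity A of an axiom, [A,−] sends regular epimorphisms to epimorphisms.

**Theorem A (completeness).** *Let 𝒞 be locally presentable, and assume (E), (Q) and (P). Then free 𝕊-algebras exist, and conditions 1–3 above are equivalent to*

0. *the equation is derivable in EML.*

*Moreover, T_𝕊A is the quotient of TA by derivable equality.*

A *presentation* is a MES whose monad is free on a functor Z ↦ ∐_σ [A_σ,Z]⊗C_σ. We call σ an operation of arity A_σ and coarity C_σ. "Unary" means of arity I.

**Theorem B (exact criterion).** *Let 𝒞 be a Grothendieck topos or a Grothendieck abelian category, with any symmetric monoidal closed structure.*

*(a) Let 𝒜 be a class of objects containing I. EML is complete for all presentations whose operations and axioms have arities in 𝒜 if and only if every object of 𝒜 is projective.*

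*(b) EML is complete for every MES over 𝒞 if and only if every object of 𝒞 is projective.*

For a topos with its cartesian structure, the condition in (b) is the internal axiom of choice.

**Theorem C (incompleteness).** *EML is incomplete for an inductive MES over posets, and for an inductive MES over a presheaf topos.*

Section 6 defines two further rules. The rule Desc has the same judgement form as EML. The rule Name uses sequents with hypotheses.

**Theorem D (complete extensions).**

*(a) Let 𝒞 be locally presentable, let T preserve regular epimorphisms, and assume (P). Then EML + Desc is sound and complete. This covers every inductive MES over the categories of Theorem B.*

*(b) Let 𝒞 be cocomplete and κ an infinite regular cardinal. Suppose that T, and [B,−] for every arity B of an axiom, preserve colimits of κ-chains. Then EML with hypotheses and iterated Name is sound and complete, even for conditional equations. If κ = ω and 𝒞 is locally finitely presentable, the two-premise rule Name suffices in place of its iterated form.*

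Part (b) needs none of (E), (Q), (P). It covers every finitary MES. It also covers every MES with an accessible monad on a locally presentable category, since the functors [B,−] are then accessible.

Theorems A and D are proved in the more general setting of [F13].

## 2. Preliminaries

In Sections 2–4 and 6, ⊗ may be any biclosed action of a monoidal category 𝒱 on 𝒞. This means that all functors V⊗− and −⊗A have right adjoints. We write [A,−] : 𝒞 → 𝒱 for the right adjoint of −⊗A, and ev for its counit. The setting of [FH11] is 𝒱 = 𝒞. Coherence isomorphisms are suppressed.

We use the following standard facts. A locally presentable category is complete, cocomplete and well-powered, and has (epi, strong mono) factorizations. Right adjoints between such categories are accessible [AR94]. An accessible endofunctor F of such a category has a free monad T, whose Eilenberg–Moore algebras are the F-algebras [K80]. "Free monad" is always meant in this sense. If F is strong, so are T and the canonical transformation ι : F → T [F13, §4].

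For terms u : C → TB and w : B → TA, put

u{w} = μ∘Tw∘u,  ⟨V⟩u = st∘(V⊗u).

EML has the axioms Ax, reflexivity, symmetry, transitivity, and three further rules.

- **Subst.** From u ≡ v and w ≡ w′, infer u{w} ≡ v{w′}.
- **Ext.** From u ≡ v, infer ⟨V⟩u ≡ ⟨V⟩v.
- **Local.** From ueᵢ ≡ veᵢ for a jointly epic family (eᵢ), infer u ≡ v.

Derivable equations are closed under precomposition, because uf = (ηf){u}. By Local, they are closed under copairing.

Let (X,s) be a T-algebra. For any map x into X, put x^♯ = s∘Tx. A *valuation* of arity A is a map x : V⊗A → X. The value of u : C → TA at x is

u[x] = x^♯∘⟨V⟩u : V⊗C → X.

The monad and strength laws give

- (1) u{w}[x] = u[w[x]] and η[x] = x;
- (2) (uf)[x] = u[x]∘(V⊗f) and (Tf∘u)[x] = u[x∘(V⊗f)];
- (3) (⟨W⟩u)[x] = u[x], where on the right x has parameter object V⊗W;
- (4) u[x∘(g⊗A)] = u[x]∘(g⊗C), and u[hx] = h∘u[x] for every homomorphism h.

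The algebra *satisfies* u ≡ v if u[ev] = v[ev]. By (4), this is equivalent to u[x] = v[x] for all valuations x.

## 3. What EML proves

In Sections 3–5, 𝒞 is locally presentable. We first describe derivability for an arbitrary MES, using the notion of setoid familiar from constructive algebra.

Given a closed equivalence relation r₀,r₁ : R → X, write f ∼ g when ⟨f,g⟩ factors through R. Then:

(5) If feᵢ ∼ geᵢ for a jointly epic family (eᵢ), then f ∼ g.

Indeed, the pullback of R along ⟨f,g⟩ is a strong monomorphism through which every eᵢ factors. It is therefore epic, and hence invertible.

A *setoid algebra* is a T-algebra (X,s) with a closed equivalence relation such that x ∼ y implies x^♯ ∼ y^♯. Equivalently, s∘Tr₀ ∼ s∘Tr₁.

If T is free on F and σ = sι, this is equivalent to σ∘Fr₀ ∼ σ∘Fr₁. In one direction, precompose with ι. In the other, R becomes an F-algebra, hence a T-algebra, with r₀ and r₁ homomorphisms.

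A setoid algebra *satisfies* u ≡ v if u[x] ∼ v[x] for every valuation x. Again it suffices to test x = ev. A *setoid model* is a setoid algebra satisfying Ax.

**Lemma 1.** *Consider EML, or any extension of it by further rules. For each A there is a closed equivalence relation D_A on TA such that u ∼ v if and only if u ≡ v is derivable. Moreover, (TA, μ, D_A) is a setoid model.*

*Proof.* Call a map into TA×TA derivable if its two components are derivably equal. Take the coproduct of the set of all derivable strong subobjects of TA×TA. Factor its map to TA×TA as an epimorphism followed by a strong monomorphism D_A → TA×TA. By Local, this monomorphism is derivable, and so is every map factoring through it.

Conversely, the strong image of a derivable map is derivable by Local, so it is contained in D_A. Thus D_A represents derivable equality. The equality rules make it an equivalence relation.

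In the algebra (TA,μ) we have x^♯ = id{x}, so Subst shows that x ∼ y implies x^♯ ∼ y^♯. We also have u[x] = (⟨V⟩u){x}, so Ext and Subst show that the axioms are satisfied. ∎

**Proposition 2.** *An equation is derivable in EML if and only if it holds in every setoid model.*

*Proof.* In a setoid model, the axioms and equality rules are sound by definition. Ext is sound by (3). Local is sound by (2) and (5), since V⊗− preserves jointly epic families. For Subst, the premises give w[x] ∼ w′[x], and therefore

u[w[x]] ∼ u[w′[x]] ∼ v[w′[x]].

Now apply (1).

Conversely, suppose u ≡ v holds in (TA, μ, D_A). The valuation η gives u ∼ v, so the equation is derivable. ∎

Taking R to be equality recovers ordinary soundness.

## 4. Proof of Theorem A

Let r₀,r₁ : D_A → TA be as in Lemma 1, with coequalizer q : TA → Q.

**Lemma 3.** *Assume (P). Suppose that D_A is the kernel pair of q, and that Q has a T-algebra structure making q a homomorphism. Then Q is an 𝕊-algebra, and for equations of arity A,*

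*valid ⇒ satisfied by Q ⇒ identified by q ⇒ derivable.*

*Proof.* Let u ≡ v : C → TB be an axiom. By (4),

u[ev_Q]∘([B,q]⊗C) = u[q∘ev_TA] = q∘u[ev_TA],

and likewise for v. The two right-hand sides agree by Lemma 1. By (P), the map [B,q]⊗C is epic. Hence Q satisfies the axiom, which also gives the first implication.

For a term u of arity A we have u[qη] = qu, which gives the second. The third holds because D_A is the kernel pair of q. ∎

We also use the following observation.

(6) If T preserves regular epimorphisms and t : TQ → Q satisfies t∘Tq = qμ, then (Q,t) is a T-algebra.

Indeed, tηq = q and

t∘μ∘TTq = q∘μ∘μ = q∘μ∘Tμ = t∘Tt∘TTq,

and both q and TTq are epic.

*Proof of Theorem A.* By (E), D_A is a kernel pair, and hence is the kernel pair of q.

Suppose T preserves quotients. Since (TA,μ,D_A) is a setoid algebra, qμ coequalizes Tr₀ and Tr₁. So it factors through Tq, and (6) makes Q a T-algebra with q a homomorphism.

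Suppose instead that T is free on a quotient-preserving F. The same argument factors qμι through Fq. So Q is an F-algebra, hence a T-algebra, with q a homomorphism.

In both cases, Lemma 3 and soundness give the four equivalences with Q in place of T_𝕊A.

It remains to show that Q is free. Let Y be an 𝕊-algebra and x : A → Y. By soundness, x^♯r₀ = x^♯r₁, so x^♯ = hq for a unique h. This h is a homomorphism because Tq, respectively Fq, is epic. Any homomorphism h′ with h′qη = x satisfies h′q = x^♯, and so equals h. ∎

In particular, EML is complete in both case studies of [FH11]. Their base categories are toposes, so (E) holds. Their signature functors are coproducts of functors Σ(n)×(−)ⁿ, which preserve reflexive coequalizers. Their arities are projective.

## 5. Incompleteness and the exact criterion

In this section 𝒱 = 𝒞 is symmetric monoidal closed. We turn failures of exactness into valid equations that EML cannot derive. The relevance of choice to quotients of infinitary term algebras is familiar from Blass [B83].

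**Proposition 4.** *Let X have a global element 1 → X. Let r₀,r₁ : R → X be a closed equivalence relation with coequalizer q : X → Q.*

*(a) If R is not the kernel pair of q, then EML is incomplete for a presentation with one unary operation and one unary axiom.*

*(b) If [A,q] is not epic, then EML is incomplete for a presentation with five operations and three axioms, all of arity I or A.*

*(c) Suppose coproduct injections are monic. Let F be an accessible strong endofunctor, let γ : FX → P be the coequalizer of Fr₀ and Fr₁, and define c : P → FQ by cγ = Fq. If c is not monic, then EML is incomplete for a MES with two unary axioms whose monad is free on F together with two unary operations.*

*Proof.* An operation σ determines a term C_σ → TA_σ whose value at ev is the operation itself. We use the same letter for both. The meanings of compound terms given below follow from (1)–(4).

**The common part.** Each system has a unary operation k of coarity X and the axiom

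(K)  kr₀ ≡ kr₁ : R → TI.

In an 𝕊-algebra Y, the operation k : Y⊗X → Y therefore factors as

(7) k = k̄∘(Y⊗q).

Call an object *pointed* if it has a chosen global element. The point of X induces points of R and Q, which are preserved by r₀, r₁ and q. Put J = I+1, pointed by its second summand. For pointed M, define

κ_M : J⊗M ≅ M + (1⊗M) → M

to be the identity on the first summand and constant at the point on the second. This is natural with respect to point-preserving maps.

Each setoid model below has carrier Z = J×X, possibly multiplied by further pointed factors. Its relation is R on the factor X and equality on the other factors. This is a closed equivalence relation.

For each factor M, let π_M be the projection and i_M : M → Z the section that fills the other coordinates with their points. Then i_X f ∼ i_X g exactly when f and g are R-related. For any other factor M, we have i_M f ∼ i_M g exactly when f = g. Put

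ℓ_M = i_M∘κ_M∘(π_J⊗M) : Z⊗M → Z,  z₀ = i_J∘inl : I → Z.

Then ℓ_M∘(z₀⊗M) = i_M.

Interpret k as ℓ_X. Axiom (K) is satisfied because

ℓ_X∘(Z⊗r_e) = i_X∘r_e∘κ_R∘(π_J⊗R)  (e = 0,1).

Since k depends on its Z-argument only through π_J, it sends related arguments to equal values. All the other operations will have this last property too, so Z will be a setoid algebra.

**(a)** Take only k and (K), with Z = J×X. Let (n₀,n₁) be the kernel pair of q. By (7), the equation kn₀ ≡ kn₁ is valid. If Z satisfied it, evaluation at z₀ would show that n₀ and n₁ are R-related, so R would be the kernel pair of q. By Proposition 2, the equation is not derivable.

**(b)** Add operations

d : Z⊗Q → Z,  p : Z → Z,  g₀,g₁ : [A,Z] → Z,

and the axioms

(⟨X⟩p){k} ≡ dq,  g₀{⟨A⟩p} ≡ g₁{⟨A⟩p}.

They express

(8) p∘k = d∘(Z⊗q),  g₀∘[A,p] = g₁∘[A,p].

Using ev : [A,Q]⊗A → Q, define

t_e = (⟨[A,Q]⟩g_e){d∘ev} : [A,Q] → TI.

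Informally, t_e sends (z,f) to g_e(λa. d(z,f(a))).

The equation t₀ ≡ t₁ is valid. In an 𝕊-algebra Y, (7) and (8) give d = p∘k̄. Let h : Y⊗[A,Q] → [A,Y] be the transpose of k̄∘(Y⊗ev). The interpretation of t_e is g_e∘[A,p]∘h, which is independent of e by (8).

For the setoid model, let j₀,j₁ : [A,Q] → W be the cokernel pair of [A,q]. By assumption j₀ ≠ j₁. The object W has a point, because 1 ≅ [A,1] maps to [A,Q]. Take Z = J×X×Q×W and

d = ℓ_Q,  p = i_Q∘q∘π_X,  g_e = i_W∘j_e∘[A,π_Q].

These operations send related arguments to equal values. The first equation of (8) holds by naturality of κ. The second holds because

g_e∘[A,p] = i_W∘j_e∘[A,q]∘[A,π_X].

So Z is a setoid model. However,

t_e[z₀] = g_e∘[A,i_Q] = i_W∘j_e,

and these two maps are not related. Hence t₀ ≡ t₁ is not derivable.

**(c)** Besides k and (K), take structure maps g : FZ → Z and d : Z⊗P → Z. Add the axiom ι_X{k} ≡ dγ, where ι_X : FX → TX is the canonical map. It expresses

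(9) g∘Fk∘st = d∘(Z⊗γ) : Z⊗FX → Z.

In an 𝕊-algebra Y, (7) and (9) give d = g∘Fk̄∘st∘(Y⊗c). So dn₀ ≡ dn₁ is valid, where (n₀,n₁) is the kernel pair of c. By assumption n₀ ≠ n₁.

Take M = P+1 and Z = J×X×M, and put

g = i_M∘inl∘γ∘Fπ_X.

Then g∘Ff = g∘Ff′ whenever f ∼ f′. Since (K) holds in Z, the left side of (9) coequalizes Z⊗Fr₀ and Z⊗Fr₁. Thus (9) defines d uniquely. Like k, it depends on its Z-argument only through π_J. So Z is a setoid model.

Evaluating (9) at z₀ and cancelling γ gives d∘(z₀⊗P) = i_M∘inl. Since inl is monic, Z does not satisfy dn₀ ≡ dn₁. ∎

The next lemma is an instance of the preservation of absolute enriched colimits [S83]. We give a direct proof.

**Lemma 5.** *If every functor [Y,−] preserves regular epimorphisms, then every strong endofunctor T preserves quotients.*

*Proof.* Put φ_{Y,Z} = T(ev)∘st : [Y,Z]⊗TY → TZ. This is natural in Z and extranatural in Y. Also φ_{Y,Y}∘(⌜id⌝⊗TY) = id, where ⌜f⌝ : I → [Y,Z] denotes the name of f : Y → Z.

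Let q : X → Q be a regular epimorphism with kernel pair (r₀,r₁). The map

Tq∘φ_{Q,X} = φ_{Q,Q}∘([Q,q]⊗TQ)

is epic, so Tq is epic.

Let f : TX → W coequalize Tr₀ and Tr₁. For each Y, the map [Y,q] is the coequalizer of its kernel pair ([Y,r₀],[Y,r₁]), and −⊗TY preserves this coequalizer. So there is f_Y : [Y,Q]⊗TY → W with

f_Y∘([Y,q]⊗TY) = f∘φ_{Y,X}.

We claim that

f_Q∘([Q,Q]⊗Tq) = f_X∘([q,Q]⊗TX).

After precomposition with the epimorphism [Q,q]⊗TX, the two sides become f∘φ_{Q,X}∘([Q,X]⊗Tq) and f∘φ_{X,X}∘([q,X]⊗TX). These agree by extranaturality, which proves the claim.

Precomposing the claim with ⌜id_Q⌝⊗TX gives

f_Q∘(⌜id_Q⌝⊗TQ)∘Tq = f_X∘(⌜q⌝⊗TX) = f∘φ_{X,X}∘(⌜id_X⌝⊗TX) = f.

Thus f factors through Tq. ∎

### Proof of Theorem B

In these categories (E) holds and every epimorphism is regular.

*Sufficiency.* If A is projective, then [A,−] preserves kernel pairs and regular epimorphisms, so it preserves quotients. The same is then true of every coproduct of functors [A,−]⊗C with A projective. Theorem A gives sufficiency in (a). Lemma 5 and Theorem A give sufficiency in (b).

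*Necessity.* Suppose A is not projective, and choose an epimorphism q : X → Q such that [A,q] is not epic.

We may assume that X has a global element. In an abelian category this is automatic. In a topos, q is a pullback of the epimorphism q+1 : X+1 → Q+1, so [A,q] is a pullback of [A,q+1]. Epimorphisms are stable under pullback, so [A,q+1] is not epic either, and we replace q by q+1.

Proposition 4(b), applied to the kernel pair of q, gives a presentation with arities I and A for which EML is incomplete. This proves necessity in both parts. ∎

**Examples.** EML is complete for every MES over G-sets, where G is any group. For modules over a commutative ring, it is complete for every MES exactly when the ring is semisimple.

It is not complete for every MES over nominal sets with the separating tensor. There [ℕ,−] consists of the finitely supported sequences, and the surjection ∐ₙ 𝔸^{#n} → ℕ has no finitely supported section.

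We also obtain an exact criterion on the functor.

**Corollary 6.** *Let 𝒞 be Grothendieck abelian, and let F be an accessible strong endofunctor preserving epimorphisms. Consider the MESs whose monad is free on F together with a set of unary operations, and whose axioms have projective arities. EML is complete for all of them if and only if F preserves quotients.*

*Proof.* Sufficiency is Theorem A. For necessity, every comparison map c is monic by Proposition 4(c). It is epic because Fq is, so it is invertible. ∎

### Proof of Theorem C

*Posets.* Let X be the chain a < b < c. Let R identify only a and c, with the order induced from X×X. This is a closed equivalence relation. Its coequalizer is a point, so R is not a kernel pair, and Proposition 4(a) applies. The resulting monad is (−)×∐ₙXⁿ, which preserves all colimits, and the axiom has arity 1. So the MES is inductive.

*A presheaf topos.* Let 𝒞 be the cartesian closed category of functions X = (X₀ → X₁). Let T be the reflection onto injective functions:

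TX = (image of X₀ ↪ X₁).

It preserves finite products, so it is strong. It also preserves epimorphisms and colimits of ω-chains.

Put U = (∅ → 1) and A = U+U. Take the single axiom inl ≡ inr : U → TA = A. The exponential [A,X] is the identity function on X₁². So A is compact and projective, and the MES is inductive.

An 𝕊-algebra is an injection X₀ → X₁ with |X₁| ≤ 1. It is subterminal, so every equation is valid.

Now take X = 1+1, the identity function on a two-element set. Give it the relation R that is equality at level 0 and total at level 1. As an object, R is an injection. So it is a T-algebra, and its projections are homomorphisms. The axiom is satisfied, because its coarity is empty at level 0 and the relation is total at level 1.

This setoid model refutes η∘inl ≡ η∘inr : 1 → T(1+1) at the identity valuation. By Proposition 2, that valid equation is not derivable. ∎

## 6. Complete extensions

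### 6.1 Descent

Let e : B → B′ be a coequalizer of r₀,r₁ : R → B. Let u,v : C → TB satisfy Te∘u = Te∘v, and let w : B → TA. Under these side conditions, which do not involve Ax, we add the rule:

**Desc.** From wr₀ ≡ wr₁, infer u{w} ≡ v{w}.

*Proof of Theorem D(a).* For soundness, let x : V⊗A → X be a valuation in an 𝕊-algebra. The premise gives w[x] = y∘(V⊗e) for some y. By (1) and (2),

u{w}[x] = (Te∘u)[y] = (Te∘v)[y] = v{w}[x].

For completeness, form D_A for the extended logic, with coequalizer q : TA → Q. Apply Desc with w = id_TA and e = q. It shows:

(10) If Tq∘u = Tq∘v, then μu ≡ μv is derivable.

If qf = qg, take u = ηf and v = ηg in (10) to derive f ≡ g. So D_A is the kernel pair of q.

Next apply (10) to the kernel pair of the regular epimorphism Tq. It shows that qμ factors through Tq. Now (6) and Lemma 3 finish the proof. ∎

### 6.2 Naming

From now on, 𝒞 need only be cocomplete.

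A *context* (A,Γ) consists of an object A and a set Γ of equations of arity A. A sequent Γ ⊢_A u ≡ v is *valid* if u[x] = v[x] for every valuation x in an 𝕊-algebra such that g[x] = h[x] for all (g ≡ h) ∈ Γ. For empty Γ, this is the earlier notion of validity.

*EML with hypotheses* has the following rules.

- Γ ⊢_A ε, for every equation ε of arity A in Γ ∪ Ax.
- Reflexivity, symmetry, transitivity and Local, in any fixed context.
- Ext, with empty hypotheses.
- From ∅ ⊢_B u ≡ v and Γ ⊢_A w ≡ w′, infer Γ ⊢_A u{w} ≡ v{w′}.

These rules are sound by (1)–(3). Their derivations of sequents with empty hypotheses are exactly the derivations of EML.

For f : A → A′, write f·(u ≡ v) for Tf∘u ≡ Tf∘v. Given a context (A,Γ) and a pair r,r′ : R → TA, let p : TA → A′ be the coequalizer of the pair. Put

a = pη : A → A′,  Γ′ = a·Γ ∪ {Ta ≡ ηp : TA → TA′}.

The context (A′,Γ′) introduces variables that name the terms modulo r ≡ r′. The new rule is:

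**Name.** From Γ ⊢_A r ≡ r′ and Γ′ ⊢_{A′} a·ε, infer Γ ⊢_A ε.

A *naming chain* consists of contexts (Aᵢ,Γᵢ), for ordinals i ≤ λ, with connecting maps a_{ij} : Aᵢ → Aⱼ. Each successor context is obtained as above from a pair rᵢ,rᵢ′, with coequalizer pᵢ and a_{i,i+1} = pᵢη. At a limit j, we take Aⱼ = colim_{i<j} Aᵢ and Γⱼ = ⋃_{i<j} a_{ij}·Γᵢ.

**Iterated Name.** From Γᵢ ⊢ rᵢ ≡ rᵢ′ for all i < λ, and Γ_λ ⊢ a_{0λ}·ε, infer Γ₀ ⊢ ε.

For finite λ, this is repeated use of Name. The infinite case plays the role of the transfinite composition rule of [AHS07]. The chain in the following proof is adapted from Kelly's transfinite construction of free algebras [K80].

*Proof of Theorem D(b).*

**Soundness.** Let x : V⊗A → X satisfy Γ, and consider one naming step. Put y = id_TA[x] : V⊗TA → X. By the first premise and (2), y coequalizes V⊗r and V⊗r′. So y = x′∘(V⊗p) for some x′ : V⊗A′ → X. Then x′∘(V⊗a) = x, and

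(Ta)[x′] = y = (ηp)[x′].

By (2), x′ satisfies an equation a·ε exactly when x satisfies ε. Hence x′ satisfies Γ′, and Name is sound.

Along a naming chain, repeat this construction at successors. At limits, use that V⊗− preserves colimits. This gives compatible valuations xᵢ satisfying Γᵢ, and so proves the iterated rule sound.

**Construction of a chain.** Let Γ₀ ⊢_{A₀} u ≡ v be valid. Build a naming chain of length κ by taking rᵢ ≡ rᵢ′ to be the copairing of the following equations:

- (i) μ∘Tg ≡ μ∘Th, for each (g ≡ h) ∈ Γᵢ;
- (ii) T(ev)∘⟨[B,Aᵢ]⟩g ≡ T(ev)∘⟨[B,Aᵢ]⟩h, for each axiom g ≡ h of arity B.

These are derivable under Γᵢ by Subst and Ext. So Γᵢ ⊢ rᵢ ≡ rᵢ′ is derivable by Local.

The map pᵢ coequalizes all the pairs (i) and (ii). Precomposing (i) with η shows that it also coequalizes every pair in Γᵢ.

For i < j ≤ κ, the set Γⱼ contains

(11) Ta_{ij} ≡ η∘a_{i+1,j}∘pᵢ.

Hence, for i < j < κ,

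(12) pⱼ∘Ta_{ij} = a_{i+1,j+1}∘pᵢ.

Apply (i) to the equation (11) with j = i+1, and then use (12). This gives

(13) p_{i+1}∘Tpᵢ = p_{i+1}∘Ta_{i,i+1}∘μ = a_{i+1,i+2}∘pᵢ∘μ.

**The colimit is an 𝕊-algebra.** Put X = A_κ and bᵢ = a_{iκ}. By (12), the maps b_{i+1}pᵢ form a cocone on the chain (TAᵢ). Since T preserves the colimit, there is s : TX → X with

s∘Tbᵢ = b_{i+1}∘pᵢ.

The unit law follows from sηbᵢ = b_{i+1}pᵢη = bᵢ. By (13),

s∘Ts∘TTbᵢ = b_{i+2}∘p_{i+1}∘Tpᵢ = b_{i+1}∘pᵢ∘μ = s∘μ∘TTbᵢ.

The maps TTbᵢ form a colimit cocone, so the multiplication law holds.

For an axiom g ≡ h : C → TB, we have

g[ev_X]∘([B,bᵢ]⊗C) = b_{i+1}∘pᵢ∘T(ev)∘⟨[B,Aᵢ]⟩g,

and likewise for h. The right-hand sides agree by (ii). The maps [B,bᵢ]⊗C form a colimit cocone, so X satisfies the axiom.

**The derivation.** The valuation b₀ gives each term w of arity A₀ the value b₁p₀w. It therefore satisfies Γ₀. By validity of the given sequent,

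(14) b₁p₀u = b₁p₀v.

Using (11) with i = 0 and j = κ, we derive under Γ_κ

Tb₀∘u ≡ ηb₁p₀u = ηb₁p₀v ≡ Tb₀∘v.

Iterated Name now gives Γ₀ ⊢ u ≡ v.

**The locally finitely presentable case.** Suppose κ = ω and 𝒞 is locally finitely presentable. Let f be a map from a finitely presentable object to the coarity of u and v. By (14), there is a finite n ≥ 1 with

a_{1n}p₀uf = a_{1n}p₀vf.

Using (11) with i = 0 and j = n, we derive Γₙ ⊢ a_{0n}·(uf ≡ vf). Then n applications of Name give Γ₀ ⊢ uf ≡ vf. The maps f form an essentially small, jointly epic family, so Local gives Γ₀ ⊢ u ≡ v. ∎
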